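# One inversion suffices: a short proof of the Li–Li Liouville theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Liouville theorem of A. Li and Y. Y. Li for conformally invariant equations $F(A^u)=1$ on $\mathbb R^n$. Earlier proofs reach a critical sphere by starting and continuing a moving-spheres process. We read the sphere of symmetry off the first derivatives of the solution, invert once in it, and compare the result with dilations of the solution. A single barrier handles contact in the interior, on the sphere and at the singular point. Beyond calculus, we use only the minimum principle for the Laplacian and the Poisson integral.

## 1. The theorem and its known proofs

For $n\ge3$ and a positive $C^2$ function $u$, let
$$
A^u=-\tfrac{2}{n-2}u^{-\frac{n+2}{n-2}}\nabla^2u+\tfrac{2n}{(n-2)^2}u^{-\frac{2n}{n-2}}\nabla u\otimes\nabla u-\tfrac{2}{(n-2)^2}u^{-\frac{2n}{n-2}}|\nabla u|^2I .
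$$
Throughout, $U$ is an open set of real symmetric $n\times n$ matrices and $F\in C^1(U)$. We assume:

* **(H1)** $U$ and $F$ are invariant under orthogonal conjugation.
* **(H2)** $U\cap\{M+tN:t>0\}$ is convex for every symmetric $M$ and every positive definite $N$.
* **(H3)** The matrix $(F_{ij})=(\partial F/\partial M_{ij})$ is positive definite on $U$.

**Theorem 1.** *Let $n\ge3$, and let $u\in C^2(\mathbb R^n)$ be positive and superharmonic, with $A^u\in U$ and $F(A^u)=1$. Then either $u$ is constant, or*
$$
u(x)=\Big(\frac{a}{1+b^2|x-\bar x|^2}\Big)^{\frac{n-2}{2}}
$$
*for some $\bar x\in\mathbb R^n$ and $a,b>0$ with $2b^2a^{-2}I\in U$ and $F(2b^2a^{-2}I)=1$.*

This contains the main theorem of [1]. There, the matrices in $U$ have eigenvalues in $\Gamma_k\subset\Gamma_1$ for some $k>\frac{n+1}2$. Superharmonicity then follows from
$$
\operatorname{tr}A^u=-\tfrac2{n-2}u^{-\frac{n+2}{n-2}}\Delta u. \tag{1}
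$$
Constants are excluded there by the hypothesis $0\notin F^{-1}(1)$. The other hypotheses of [1], namely local concavity, a structure inequality and higher regularity, are not needed.

### Previous proofs

The semilinear case is due to Caffarelli, Gidas and Spruck [9]. The proof in [1] uses moving spheres together with Hölder, gradient and second derivative estimates at infinity. Li and Li proved Theorem 1 in [3] and simplified their proof in [4]. The latter is the simplest proof I know of. Before its final computation, it needs:

* **(a)** a lemma that starts the moving spheres [11, Lemma 2.1];
* **(b)** a linearization near contact points, followed by the strong maximum principle and Hopf's lemma [2, proof of Lemma 2.1];
* **(c)** a continuation argument in a thin shell next to the moving sphere [11, proof of Lemma 2.2];
* **(d)** a separate case, with its own calculus lemma, in which the spheres never stop [11, Lemma 11.2];
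* **(e)** a lemma on isolated singularities of superharmonic functions [4, Lemma 1], applied after a second inversion.

One can replace (e) by the singular comparison principles of Li [5] or Caffarelli, Li and Nirenberg [6]. Li, Nguyen and Wang [7] treat $C^{1,1}$ solutions. Chu, Li and Li [8] find the optimal condition on a cone $U$. Both of these Liouville theorems are again proved by moving spheres.

### What is new

The statement of Theorem 1 is known; the contribution is the proof. Its main observation is that the sphere of symmetry about a point $z$ can be named in advance:

> It is the first sphere about $z$ on which the radial derivative of $|x-z|^{(n-2)/2}u(x)$ vanishes somewhere.

Inside this sphere the dilations of $u$ are strictly ordered. We can therefore slide them against one fixed Kelvin transform on one fixed ball, with *strict* inequality on the boundary until the end.

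This removes (a), (c) and (d). Steps (b) and (e) become a single lemma, proved from scratch with one barrier. The full proof is in Sections 2–4 and uses no result from the references. Section 5 is a supplement, showing that a small change gives the sharp condition of [8] for classical solutions.

Several ingredients are borrowed. Sliding is the method of Berestycki and Nirenberg [12], and exponential barriers are Hopf's. The lemma is a version of the comparison principles in [5, 6]. Using superharmonicity to forbid a corner at the singular point is the idea of [3]. The closing Taylor expansion goes back to Li and Zhu [10].

## 2. Preliminaries

Put $v=u^{-2/(n-2)}$. Then
$$
A^u=A[v]:=v\nabla^2v-\tfrac12|\nabla v|^2I .
$$
Call a positive $C^2$ function $v$ a *solution* if $A[v]\in U$, $F(A[v])=1$ and $\operatorname{tr}A[v]\ge0$. A solution satisfies $\Delta v\ge0$, and $v^{-(n-2)/2}$ is superharmonic by (1).

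**Symmetries.** If $v$ is a solution, then so are its translates and the functions
$$
v_t(x)=\frac{v(tx)}t\quad(t>0),\qquad v^*(x)=|x|^2\,v\Big(\frac x{|x|^2}\Big).
$$
Only $v^*$ needs checking. Let $y=x/|x|^2$ and $O=I-2x\otimes x/|x|^2$, and evaluate $v$ and its derivatives at $y$. Then
$$
\nabla v^*=2vx+O\nabla v,\qquad \nabla^2v^*=2(v-y\cdot\nabla v)I+|x|^{-2}O\,\nabla^2v\,O .
$$
Hence $A[v^*](x)=O\,A[v](y)\,O$, and (H1) applies.

**Monotonicity.** For $M,N\in U$,
$$
M<N\quad\Longrightarrow\quad F(M)<F(N). \tag{2}
$$
Indeed, the segment from $M$ to $N$ lies in $U$ by (H2), and $F$ increases strictly along it by (H3).

**Punctured balls.** Write $B_r=\{|x|<r\}$ and $B=B_1$. Let $s\in C^2(\overline B_r\setminus\{0\})$ be superharmonic and bounded below. Let $H$ be the harmonic function in $B_r$ that equals $s$ on $\partial B_r$. Then
$$
s\ge H\quad\text{in }B_r\setminus\{0\}. \tag{3}
$$
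To see this, apply the minimum principle to $s-H+\eta|x|^{2-n}$ and let $\eta\downarrow0$.

## 3. The comparison lemma

**Lemma.** *Let $f$ be a solution on $\overline B$ and $g$ a solution on $\overline B\setminus\{0\}$, with $g\le f$. Then either $g\equiv f$, or there is $c>0$ such that*
$$
f-g\ge c\,(1-|x|)\quad\text{on }\overline B\setminus\{0\}.
$$

*Proof.* Let $w=f-g$ and set $w(0)=\liminf_{x\to0}w(x)$. Then $w$ is nonnegative and lower semicontinuous on $\overline B$. Suppose $w\not\equiv0$. Choose an open ball $D$, with centre $y$, such that $\overline D\subset B\setminus\{0\}$ and $w>0$ on $\overline D$.

*The barrier.* On the compact set $K=\overline B\setminus D$, define
$$
\psi(x)=\frac{1-|x|^2}{|x-y|^2},\qquad h=e^{\alpha\psi}-1,
$$
where $\alpha\ge1$ is chosen below. We have $h=0$ on $\partial B$ and $h\ge\psi\ge(1-|x|)/4$. So it suffices to show that $w\ge\varepsilon h$ on $K$ for some $\varepsilon>0$.

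The gradient of $\psi$ does not vanish on $K$, because
$$
(x-y)\cdot\nabla\psi=-\frac{2(1-x\cdot y)}{|x-y|^2}<0 .
$$
Set
$$
m=\tfrac12\min_K f,\qquad C=1+\max_K\big(f\|\nabla^2\psi\|+\|\nabla^2f\|+|\nabla f||\nabla\psi|\big),
$$
$$
Q=\alpha e^{\alpha\psi}\big(CI-m\alpha\,\nabla\psi\otimes\nabla\psi\big).
$$
By (H3) and compactness, we can fix $\alpha$ so large that $\sum F_{ij}(A[f])Q_{ij}<0$ on $K$. Since $F$ is $C^1$, for all small $\varepsilon>0$ we then have
$$
A[f]+\varepsilon Q\in U,\qquad F(A[f]+\varepsilon Q)<1\qquad\text{on }K. \tag{4}
$$
For small $\varepsilon$ we also have $\varepsilon h\le m$ on $K$, and $\varepsilon h\le w$ on $\partial K=\partial B\cup\partial D$.

Suppose, for a contradiction, that $w-\varepsilon h$ has a negative minimum on $K$ for every such $\varepsilon$. The minimum is attained at an interior point.

*The minimum can only be at the origin.* At any other minimum point,
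$$
0\le w<\varepsilon h,\qquad \nabla w=\varepsilon\alpha e^{\alpha\psi}\nabla\psi,\qquad \nabla^2w\ge\varepsilon\alpha e^{\alpha\psi}\big(\nabla^2\psi+\alpha\nabla\psi\otimes\nabla\psi\big).
$$
In particular $m\le g\le f$ there. Consequently
$$
A[g]=A[f]-g\nabla^2w-w\nabla^2f+\big(\nabla f\cdot\nabla w-\tfrac12|\nabla w|^2\big)I<A[f]+\varepsilon Q .
$$
By (2) and (4), $F(A[g])<1$, which is false.

*The minimum cannot be at the origin either.* We now have $0\le w(0)<\varepsilon h(0)$ for all small $\varepsilon$, so $w(0)=0$. Fix one such $\varepsilon$. Minimality gives $w\ge\varepsilon(h-h(0))$ on $K$. Since also $w\ge0$,
$$
w(x)\ge\max(0,\,p\cdot x)-O(|x|^2),\qquad p=\varepsilon\nabla h(0)\ne0. \tag{5}
$$
Hence, for some $c_1>0$ and all small $r$, the mean of $w$ over $\partial B_r$ is at least $c_1r$.

On the other hand, $\Delta w\le\Delta f$, so $w-C_1|x|^2$ is superharmonic in $B\setminus\{0\}$ for some constant $C_1$. By (3) and the mean value property,
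$$
0=w(0)\ge c_1r-C_1r^2 .
$$
This is false for small $r$. ∎

## 4. Proof of Theorem 1

Let $v$ be a nonconstant solution on $\mathbb R^n$. For $z\in\mathbb R^n$ put
$$
\phi_z(x)=v(x)-(x-z)\cdot\nabla v(x).
$$
Then $\phi_z(z)>0$, and
$$
\frac{d}{dt}\,\frac{v(z+tx)}{t}=-\frac{\phi_z(z+tx)}{t^2}. \tag{6}
$$
Let $Z$ be the set of $z$ for which $\phi_z$ has a zero. It is nonempty, because $z\mapsto\phi_z(x)$ is a nonconstant affine function whenever $\nabla v(x)\ne0$. For $z\in Z$, let $R_z>0$ be the distance from $z$ to the nearest zero of $\phi_z$.

### Step 1. Symmetry

*For every $z\in Z$ and $x\neq z$,*
$$
v(x)=\frac{|x-z|^2}{R_z^2}\;v\Big(z+R_z^2\,\frac{x-z}{|x-z|^2}\Big). \tag{7}
$$

Replacing $v$ by $v(z+R_z\,\cdot)/R_z$, we may assume that $z=0$ and $R_z=1$. Thus $\phi_0>0$ in $B$, and $\phi_0(x_0)=0$ for some $x_0\in\partial B$. We must show that $v=v^*$. By (6),
$$
v_t>v=v^*\quad\text{on }\partial B\qquad\text{for }0<t<1. \tag{8}
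$$

Applying (3) to $(v^*)^{-(n-2)/2}$ shows that $v^*$ is bounded on $\overline B\setminus\{0\}$. Also $v_t\to\infty$ uniformly on $\overline B$ as $t\to0$. So there is a largest $\tau\in(0,1]$ such that $v_\tau\ge v^*$ on $\overline B\setminus\{0\}$.

Suppose $\tau<1$. Then $v_\tau-v^*$ has a positive lower bound, near $\partial B$ by (8) and elsewhere by the Lemma. Since $v_t\to v_\tau$ uniformly on $\overline B$ as $t\to\tau$, this contradicts the maximality of $\tau$.

Hence $v\ge v^*$ on $\overline B\setminus\{0\}$. At $r=1$, the function
$$
(v-v^*)(rx_0)=v(rx_0)-r^2v(x_0/r)
$$
has value $0$ and derivative $-2\phi_0(x_0)=0$. This rules out the second alternative of the Lemma, so $v=v^*$ on $\overline B\setminus\{0\}$. Replacing $x$ by $x/|x|^2$ gives the same identity outside $B$. This proves (7).

### Step 2. Conclusion

For $z\in Z$, insert the Taylor expansion of $v$ at $z$ into (7):
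$$
v(x)=\frac{v(z)}{R_z^2}|x-z|^2+\nabla v(z)\cdot(x-z)+O(1)\qquad(|x|\to\infty). \tag{9}
$$
Thus $\beta=\lim_{|x|\to\infty}v(x)/|x|^2$ exists, is positive, and equals $v(z)/R_z^2$ for every $z\in Z$.

For any $z\in\mathbb R^n$ and $x\ne0$, it follows that $v(z+tx)/t$ tends to infinity both as $t\to0$ and as $t\to\infty$. It therefore has a critical point, and (6) shows that $z\in Z$. So for every $z\in\mathbb R^n$, (9) reads
$$
v(x)-\beta|x|^2=\big(\nabla v(z)-2\beta z\big)\cdot x+O(1).
$$
The left side does not involve $z$, and a bounded linear function vanishes. Hence $\nabla v(z)-2\beta z$ is independent of $z$. Integrating,
$$
v(x)=\beta|x-\bar x|^2+\gamma,\qquad \gamma=v(\bar x)>0 .
$$
Take $a=1/\gamma$ and $b^2=\beta/\gamma$. Then $u$ has the stated form, and $A^u=2\beta\gamma I=2b^2a^{-2}I$. By the equation, this matrix lies in $U$ and $F$ equals $1$ on it. ∎

**Remark.** After rescaling, $v_t\ge v^*$ on $B\setminus\{0\}$ is the moving-spheres inequality for the sphere of radius $\sqrt t$, restricted to the smaller ball $B_t$. For $t<1$ we thus stay away from the sphere on which the two functions automatically agree. That agreement is what makes steps (a) and (c) necessary in the usual method.

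## 5. Supplement: the sharp condition

This section is not needed for Theorem 1.

**Theorem 2.** *Let $n\ge2$ and assume (H1)–(H3). Suppose there is $\kappa>0$ such that no $M\in F^{-1}(1)$ satisfies*
$$
M\le\sigma\big((2+\kappa)\,e\otimes e-I\big)\quad\text{for some }\sigma>0\text{ and some unit vector }e. \tag{10}
$$
*Then every positive $v\in C^2(\mathbb R^n)$ with $A[v]\in U$ and $F(A[v])=1$ is constant or equals $\beta|x-\bar x|^2+\gamma$ with $\beta,\gamma>0$.*

For example, let $U$ consist of the matrices with eigenvalues in an open symmetric cone $\Gamma$ satisfying $\Gamma+(0,\infty)^n\subset\Gamma$. The hypothesis on $\kappa$ then holds if $(1,-1,\dots,-1)\notin\overline\Gamma$. This is the condition of Chu, Li and Li [8, Theorem 1.1], which they show is optimal. Their theorem also covers lower regularity and subcritical equations, which we do not treat.

*Proof.* Drop the trace condition from the definition of a solution. That condition and (3) were used only to bound $v^*$ and to contradict (5). We replace them by the following principle.

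**(M)** *Let $\Omega$ be bounded and open, let $x_1\in\Omega$, and let $g$ be a solution on $\overline\Omega\setminus\{x_1\}$. Then $g\le\max_{\partial\Omega}g$.*

To prove it, take $x_1=0$. For small $\rho>0$ and $|x|>\rho$, let
$$
L=\log(|x|/\rho),\qquad \varphi=L^{-2/\kappa},\qquad \theta=2/(\kappa L).
$$
The radial and tangential eigenvalues of $A[\varphi]$ are
$$
\frac{\varphi^2}{|x|^2}\Big(\theta+\frac{1+\kappa}2\theta^2\Big)\qquad\text{and}\qquad-\frac{\varphi^2}{|x|^2}\Big(\theta+\frac12\theta^2\Big),
$$
so $A[\varphi]$ satisfies (10). If $g/\varphi$ had an interior maximum $\mu$ in $\Omega\setminus\overline B_\rho$, we would have $A[g]\le\mu^2A[\varphi]$ there, which is excluded. Since $g/\varphi=gL^{2/\kappa}$ vanishes on $\partial B_\rho$, its maximum is attained on $\partial\Omega$. Dividing by $|\log\rho|^{2/\kappa}$ and letting $\rho\to0$ proves (M).

In particular, $v^*$ is bounded on $\overline B\setminus\{0\}$. By inversion about a point $\xi\notin\overline\Omega$, the conclusion of (M) also holds for $g/|x-\xi|^2$.

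Now suppose the Lemma fails. Its proof gives $w(0)=0$. It also gives (5) for each $y$ in the nonempty open set $\{x\in B\setminus\{0\}:w(x)>0\}$, with $p$ a positive multiple of $\nabla\psi(0)=2y/|y|^4$.

Choose $n$ linearly independent points $y$ in this set, with corresponding vectors $p_1,\dots,p_n$. Let $\bar p$ be an interior point of the simplex with vertices $0,p_1,\dots,p_n$. Then, for some $c>0$,
$$
w\ge\max(0,\,p_1\cdot x,\dots,p_n\cdot x)-O(|x|^2)\ge\bar p\cdot x+c|x|-O(|x|^2).
$$
Put $\ell=\nabla f(0)-\bar p$ and
$$
q(x)=f(0)+\ell\cdot x+\frac{|\ell|^2|x|^2}{4f(0)} .
$$
Then $q$ is a positive constant or a positive multiple of $|x-\xi|^2$ with $\xi\ne0$. So the conclusion of (M) holds for $g/q$ on small balls about $0$. But $g\le q-c|x|+O(|x|^2)$, so $g/q<1$ on small spheres, while $w(0)=0$ gives $\limsup_{x\to0}g/q=1$. This contradiction proves the Lemma in the present setting, and Section 4 applies. ∎
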